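\documentclass[fleqn]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\m}[1]{\mathsf{#1}}
\newcommand{\sg}[1]{\mathbin{\sigma^{#1}}}
\newcommand{\ph}[2]{\varphi_{#1}^{#2}}
\newcommand{\val}[1]{\llbracket #1 \rrbracket}
\newcommand{\step}[1]{\xrightarrow{#1}}
\newcommand{\rk}{\m{rk}}
\newcommand{\lab}{\m{lab}}
\newcommand{\Dec}{\mathcal{D}\m{ec}}

\title{Explicit Substitutions and the Non-Termination of $s_e$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the substitution calculus $s_e$ of Kamareddine and R\'ios is
not terminating, which answers a question they raised in 1997. The
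infinite rewrite sequence starts from a ground term of 13 symbols and
contains no $\beta$-step. We also locate the cause, which is the boundary
case of one side condition. Using semantic labeling and the multiset path
order, we prove termination of a subsystem that omits only rules of this
kind. The subsystem is maximal: adding any one omitted rule destroys
termination.
\end{abstract}

\section{Introduction}

A calculus of explicit substitutions splits a $\beta$-step into two
phases. The redex is first replaced by a pending substitution, and
first-order rules then carry the substitution to the variables. In the
calculus $\lambda s_e$ of Kamareddine and R\'ios~\cite{KR97}, the term
$a \sg{j} b$ stands for $a$ with $b$ substituted for the de Bruijn index
$j$, and an operator $\ph{k}{i}$ renumbers the indices of a term that has
been moved. Here is how the combinator $K = \lambda\lambda\m{2}$ discards
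its second argument:
\begin{align*}
K\,a\,b &\to ((\lambda\m{2}) \sg{1} a)\,b
\to (\lambda(\m{2} \sg{2} a))\,b
\to (\m{2} \sg{2} a) \sg{1} b \\
&\to (\ph{0}{2}a) \sg{1} b \to \ph{0}{1}a
\end{align*}
The rules of the second phase form the system $s_e$. They allow pending
operators to overtake each other. This makes $\lambda s_e$ confluent on
terms with metavariables, and thereby suitable for higher-order
unification~\cite{AK01}.

Since the second phase does nothing but bookkeeping, one expects it to
terminate. Kamareddine and R\'ios proved that every term has an
$s_e$-normal form and posed termination (strong normalization) of $s_e$ as
an open problem~\cite{KR97}. Guillaume~\cite{G00} later showed that the
full calculus $\lambda s_e$ does not preserve strong normalization. To our
knowledge, the question for $s_e$ itself has remained open.

In this article we answer it in the negative. After six $\beta$-steps, the
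term $K\,(K\,e\,e)\,(K\,e\,e)$ can be rewritten forever by $s_e$ alone,
whatever $e$ is. We then determine where termination is lost. For this we
adapt the method by which Hirokawa and Middeldorp~\cite{HM25} prove
termination of their encoding of the Hydra battle. They separate two
mutually dependent symbols by labeling both with the value of an argument
in a quasi-model, and they interleave the two labeled families in the
precedence of a multiset path order. The symbols $\sigma$ and $\varphi$
depend on each other in a similar way. In place of the ordinal of a Hydra
we measure how deeply overtaking can be nested. This measure respects all
rules of $s_e$ except for the boundary case of one side condition, and
that case is what drives the infinite sequence.

Section~\ref{sec:pre} recalls the calculus and Section~\ref{sec:inf}
contains the counterexample. The labeling is constructed in
Section~\ref{sec:lab}. In Section~\ref{sec:sub} we use it to obtain a
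maximal terminating subsystem of $s_e$, and to decide termination for each
of the 64 ways of selecting among the six interaction rules. Earlier work
is the subject of Section~\ref{sec:rel}, and Section~\ref{sec:con} lists
some open questions. The maximality proof is given in the appendix.

\section{Preliminaries}
\label{sec:pre}

We assume familiarity with first-order term rewriting. \emph{Terms} are
given by
\[
a, b ::= X \mid \m{n} \mid a\,b \mid \lambda a \mid a \sg{j} b \mid
\ph{k}{i}a \qquad (n, i, j \geqslant 1,\ k \geqslant 0)
\]
The metavariables $X$ are the variables in the sense of rewriting, and the
de Bruijn indices $\m{n}$ are constants. Every $\sigma^j$ and every
$\ph{k}{i}$ is a separate function symbol. Terms without metavariables are
\emph{ground}.

\begin{defi}[\cite{KR97}; see also {\cite[Section~6.2]{K24}}]
The term rewrite system (TRS) $s_e$ consists of the following rules:
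\begin{align*}
(\lambda a) \sg{j} b &\step{1} \lambda(a \sg{j+1} b) \\
(a\,b) \sg{j} c &\step{2} (a \sg{j} c)\,(b \sg{j} c) \\
\m{n} \sg{j} b &\step{3} \begin{cases}
\m{n-1} &\text{if $n > j$} \\
\ph{0}{j}b &\text{if $n = j$} \\
\m{n} &\text{if $n < j$} \end{cases} \\
\ph{k}{i}(\lambda a) &\step{4} \lambda(\ph{k+1}{i}a) \\
\ph{k}{i}(a\,b) &\step{5} (\ph{k}{i}a)\,(\ph{k}{i}b) \\
\ph{k}{i}\m{n} &\step{6} \begin{cases}
\m{n+i-1} &\text{if $n > k$} \\
\m{n} &\text{if $n \leqslant k$} \end{cases} \\
(a \sg{i} b) \sg{j} c &\step{7} (a \sg{j+1} c) \sg{i} (b \sg{j-i+1} c)
&&\text{if $i \leqslant j$} \\
(\ph{k}{i}a) \sg{j} b &\step{8} \ph{k}{i-1}a
&&\text{if $k < j < k+i$} \\
(\ph{k}{i}a) \sg{j} b &\step{9} \ph{k}{i}(a \sg{j-i+1} b)
&&\text{if $k+i \leqslant j$} \\
\ph{k}{i}(a \sg{j} b) &\step{10} (\ph{k+1}{i}a) \sg{j} (\ph{k+1-j}{i}b)
&&\text{if $j \leqslant k+1$} \\
\ph{k}{i}(\ph{l}{j}a) &\step{11} \ph{l}{j}(\ph{k+1-j}{i}a)
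&&\text{if $l+j \leqslant k$} \\
\ph{k}{i}(\ph{l}{j}a) &\step{12} \ph{l}{j+i-1}a
&&\text{if $l \leqslant k < l+j$}
\end{align*}
Rules 1--6 form the TRS $s$. Rules 7--12 are the \emph{interaction rules};
rules 7 and 10 are known as $\sigma$-$\sigma$-transition and
$\varphi$-$\sigma$-transition. The calculus $\lambda s_e$ extends $s_e$
with the rule $(\lambda a)\,b \to a \sg{1} b$, which we call $\beta$.
\end{defi}

Each numbered rule is a scheme that stands for one rewrite rule per choice
of the numerical parameters. The rules obtained from scheme 10 with
$j = k+1$ are called \emph{boundary rules}:
\[
\m{B}_k^i\colon \quad \ph{k}{i}(a \sg{k+1} b) \to
(\ph{k+1}{i}a) \sg{k+1} (\ph{0}{i}b)
\]
We write $s_e^0$ for $s_e$ without the boundary rules, and we put
$s_e^1 = s_e^0 \cup \{ \m{B}_k^1 \mid k \geqslant 0 \}$.

A TRS is \emph{terminating} if it admits no infinite rewrite sequence.
Replacing all metavariables by $\m{1}$ preserves rewrite steps, so
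termination proofs may be restricted to ground terms.

Given a strict order $>$ on function symbols, the \emph{multiset path
order} (MPO) is defined as follows. We have
$t = f(t_1,\dots,t_n) \succ u$ if $t_p \succeq u$ for some $p$, or if
$u = g(u_1,\dots,u_m)$ and one of the following holds: $f > g$ and
$t \succ u_q$ for all $q$, or $f = g$ and $\{t_1,\dots,t_n\}$ exceeds
$\{u_1,\dots,u_m\}$ in the multiset extension of $\succ$. By a theorem of
Dershowitz~\cite{D82}, a TRS over a finite signature is terminating if
$\ell \succ r$ holds for all its rules $\ell \to r$. This is the only
external result on which our proofs depend.

\section{Non-Termination}
\label{sec:inf}

The counterexample is built from two of the terms that appear in the
evaluation of $K\,a\,b$ above.

\begin{defi}
For terms $a$ and $b$ let
\[
a \circ b = (\m{2} \sg{2} a) \sg{1} b \qquad\qquad
a * b = (\ph{0}{2}a) \sg{1} b
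\]
Fix an arbitrary term $e$. We define $u_0 = e \circ e$,
$u_{n+1} = e * u_n$, and $t_n = u_n \circ u_n$.
\end{defi}

\begin{exa}
For $e = \m{1}$ we obtain a ground term with 13 symbols:
\[
t_0 = \bigl(\m{2} \sg{2} ((\m{2} \sg{2} \m{1}) \sg{1} \m{1})\bigr)
\sg{1} \bigl((\m{2} \sg{2} \m{1}) \sg{1} \m{1}\bigr)
\]
\end{exa}

\begin{thm}
\label{thm:inf}
The TRS $s_e$ is not terminating. More precisely, $t_0$ admits an infinite
rewrite sequence that uses only rules 3, 6, 7 and 10.
\end{thm}

The proof rests on three derived rules.

\begin{lem}
\label{lem:derived}
For all terms $a$, $b$ and $c$, rules 3, 6, 7 and 10 yield
\begin{enumerate}
\item $a \circ b \to a * b$,
\item $(a * b) * c \to^+ C[b * c]$ for some context $C$,
\item $(a \circ b) * c \to^+ (a * c) \circ (b * c)$.
\end{enumerate}
\end{lem}

\begin{proof}
The first statement follows from $\m{2} \sg{2} a \step{3} \ph{0}{2}a$. For
the second one we calculate
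\begin{align*}
(a * b) * c = {}
&\bigl(\ph{0}{2}((\ph{0}{2}a) \sg{1} b)\bigr) \sg{1} c \\
\step{10} {}
&\bigl((\ph{1}{2}\ph{0}{2}a) \sg{1} (\ph{0}{2}b)\bigr) \sg{1} c \\
\step{7} {}
&\bigl((\ph{1}{2}\ph{0}{2}a) \sg{2} c\bigr) \sg{1} (b * c)
\end{align*}
and for the third one
\begin{align*}
(a \circ b) * c = {}
&\bigl(\ph{0}{2}((\m{2} \sg{2} a) \sg{1} b)\bigr) \sg{1} c \\
\step{10} {}
&\bigl((\ph{1}{2}(\m{2} \sg{2} a)) \sg{1} (\ph{0}{2}b)\bigr) \sg{1} c \\
\step{10} {}
&\bigl(((\ph{2}{2}\m{2}) \sg{2} (\ph{0}{2}a)) \sg{1} (\ph{0}{2}b)\bigr)
\sg{1} c \\
\step{6} {}
&\bigl((\m{2} \sg{2} (\ph{0}{2}a)) \sg{1} (\ph{0}{2}b)\bigr) \sg{1} c \\
\step{7} {}
&\bigl((\m{2} \sg{2} (\ph{0}{2}a)) \sg{2} c\bigr) \sg{1} (b * c) \\
\step{7} {}
&\bigl((\m{2} \sg{3} c) \sg{2} (a * c)\bigr) \sg{1} (b * c) \\
\step{3} {}
&\bigl(\m{2} \sg{2} (a * c)\bigr) \sg{1} (b * c)
= (a * c) \circ (b * c) \qedhere
\end{align*}
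\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inf}]
By Lemma~\ref{lem:derived}(1) we have $t_n \to u_n * u_n$. By part (2),
the term $u_{m+1} * u_n = (e * u_m) * u_n$ rewrites to a term containing
$u_m * u_n$. Applying this $n$ times, we reach a term containing
$u_0 * u_n$. Part (3) gives
\[
u_0 * u_n = (e \circ e) * u_n \to^+ (e * u_n) \circ (e * u_n) = t_{n+1}
\]
Hence for every $n$ there is a context $C_n$ with
$t_n \to^+ C_n[t_{n+1}]$, and
$t_0 \to^+ C_0[t_1] \to^+ C_0[C_1[t_2]] \to^+ \cdots$ is infinite.
\end{proof}

The problem persists if attention is restricted to terms that arise from
typed $\lambda$-terms.

\begin{cor}
\label{cor:typed}
There is a closed, simply typable $\lambda$-term with an infinite
$\lambda s_e$-sequence that contains exactly six $\beta$-steps.
\end{cor}

\begin{proof}
Let $e = \lambda\m{1}$ and let $T$ be a type of $e$. The term
$K\,(K\,e\,e)\,(K\,e\,e)$ is typable by giving every $K$ the type
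$T \to T \to T$. As shown in the introduction, $K\,a\,b$ rewrites to
$a \circ b$ by two $\beta$-steps and one step with rule 1. Doing so three
times results in $t_0$.
\end{proof}

The interaction rules were added to $s$ in order to obtain confluence on
terms with metavariables. Deleting some of them cannot reconcile this goal
with termination.

\begin{cor}
\label{cor:confluence}
Let $s \subseteq \mathcal{R} \subseteq s_e$. If
$\mathcal{R} \cup \{\beta\}$ is confluent on terms with metavariables then
$\mathcal{R}$ is not terminating.
\end{cor}

\begin{proof}
The proof of Lemma~\ref{lem:derived} uses four rewrite rules $\ell \to r$
outside $s$. We list them together with a term $p$:
\[
\begin{array}{l@{\qquad}l@{\qquad}l}
\ell & r & p \\ \hline
\ph{0}{2}(X \sg{1} Y) & (\ph{1}{2}X) \sg{1} (\ph{0}{2}Y) &
\ph{0}{2}((\lambda X)\,Y) \\
\ph{1}{2}(X \sg{2} Y) & (\ph{2}{2}X) \sg{2} (\ph{0}{2}Y) &
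\ph{0}{2}((\lambda\lambda X)\,Y) \\
(X \sg{1} Y) \sg{1} Z & (X \sg{2} Z) \sg{1} (Y \sg{1} Z) &
((\lambda X)\,Y) \sg{1} Z \\
(X \sg{2} Y) \sg{2} Z & (X \sg{3} Z) \sg{2} (Y \sg{1} Z) &
((\lambda\lambda X)\,Y) \sg{1} Z
\end{array}
\]
In $p$ we can either contract the $\beta$-redex first, or first move the
outer operator down to the metavariables. With rules of
$s \cup \{\beta\}$ this leads to $\ell$ and $r$ in the first and third
row, and to $\lambda\ell$ and $\lambda r$ in the other two. Each $r$ is a
normal form of $\lambda s_e$, and the only rule applicable to $\ell$ is
$\ell \to r$. So confluence forces $\mathcal{R}$ to contain all four
rules.
\end{proof}

\section{Semantic Labeling}
\label{sec:lab}

Every application of rule 10 in Lemma~\ref{lem:derived} uses a boundary
rule. In this section we prove that no counterexample can avoid them. For
later use we include the rules
$\mathcal{E} = \{ \ph{k}{1}a \to a \mid k \geqslant 0 \}$.

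\begin{thm}
\label{thm:zero}
The TRS $s_e^0 \cup \mathcal{E}$ is terminating.
\end{thm}

Rule 9 asks for a precedence in which $\sigma$ is above $\varphi$, rule 10
asks for the opposite, and rules 1 and 4 let the parameters grow. We
therefore replace the parameters by semantic labels~\cite{Z95}.

First we observe that $\sigma$ and $\varphi$ obey the same laws once the
boundary rules are gone. An \emph{operator family} $O$ is given either by
$O_g(a) = a \sg{g} c$ for a fixed ground term $c$ and all $g \geqslant 1$,
or by $O_g(a) = \ph{g}{m}a$ for a fixed $m$ and all $g \geqslant 0$. We
call $g$ the \emph{reach} of $O_g$. Apart from rules 3, 6, 8 and 12, every
ground instance of a rule of $s_e^0$ has one of the following forms:
\begin{align*}
O_g(\lambda a) &\to \lambda\,O_{g+1}(a) \tag{I} \\
O_g(a\,b) &\to O_g(a)\,O_g(b) \tag{II} \\
O_g(a \sg{j} b) &\to O_{g+1}(a) \sg{j} O_{g-j+1}(b)
&&\text{if $j \leqslant g$} \tag{III} \\
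O_g(\ph{k}{i}a) &\to \ph{k}{i}\,O_{g-i+1}(a)
&&\text{if $k+i \leqslant g$} \tag{IV}
\end{align*}

A \emph{profile} is a function from $\mathbb{N}$ to $\mathbb{N}$, and an
\emph{environment} is an infinite sequence $\rho = \rho_1\rho_2\cdots$ of
natural numbers. Both are ordered pointwise. We identify numbers with
constant profiles and write $\vee$ for the pointwise maximum. Finite
sequences are denoted by $\alpha$ and $\gamma$, environments by $\rho$ and
$\tau$, and the environment $00\cdots$ by $\bar{0}$.

\begin{defi}
We use three operations on profiles:
\begin{align*}
L(A)(g) &= A(g+1) \\
\Sigma_j(A,B)(g) &= \begin{cases}
A(g) &\text{if $g < j$} \\
\max\{A(j)+1,\ A(g+1),\ B(g-j+1)\} &\text{if $g \geqslant j$}
\end{cases} \\
\Phi_k^i(A)(g) &= \begin{cases}
A(\min\{g,k\}) &\text{if $g < k+i$} \\
\max\{A(k)+1,\ A(g-i+1)\} &\text{if $g \geqslant k+i$}
\end{cases}
\end{align*}
The \emph{value} $\val{t}$ of a ground term $t$ maps environments to
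profiles:
\begin{align*}
\val{\m{n}}(\rho) &= \rho_n \\
\val{a\,b}(\rho) &= \val{a}(\rho) \vee \val{b}(\rho) \\
\val{\lambda a}(\rho) &= L(\val{a}(0\rho)) \\
\val{a \sg{j} b}(\alpha\tau) &= \Sigma_j(\val{a}(\alpha\,B(0)\,\tau),B)
&&\text{where $|\alpha| = j-1$, $B = \val{b}(\tau)$} \\
\val{\ph{k}{i}a}(\alpha\gamma\tau) &= \Phi_k^i(\val{a}(\alpha\tau))
&&\text{where $|\alpha| = k$, $|\gamma| = i-1$}
\end{align*}
Values are ordered pointwise. The \emph{rank} of a ground term with root
$\sigma^j$ or $\ph{k}{i}$ is
\begin{align*}
\rk(a \sg{j} b) &= \val{a}(0^{j-1}\,B(0)\,\bar{0})(j)
\qquad\text{where $B = \val{b}(\bar{0})$} \\
\rk(\ph{k}{i}a) &= \val{a}(\bar{0})(k)
\end{align*}
\end{defi}

Informally, the profile of $a$ at $g$ is the rank that an operator of
reach $g$ needs in order to outrank everything it can overtake in $a$. The
environment supplies this information for the terms that will be
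substituted for the indices.

\begin{lem}
\label{lem:mono}
Every value $\val{t}$ is weakly monotone in the environment. If
$\val{t} \geqslant \val{u}$ then $\val{C[t]} \geqslant \val{C[u]}$ for
every ground context $C$. If moreover the root of $C$ is some $\sigma^j$
or $\ph{k}{i}$ then $\rk(C[t]) \geqslant \rk(C[u])$.
\end{lem}

\begin{proof}
The operations $\vee$, $L$, $\Sigma_j$ and $\Phi_k^i$ are weakly monotone.
The first claim follows by induction on $t$, and the others by induction
on $C$. When the hole lies in the second argument of $\sigma^j$, the entry
$B(0)$ weakly decreases and we apply the first claim to the first
argument.
\end{proof}

\begin{defi}
The labeled signature consists of a constant $\bullet$, abstraction,
application, and for every $v \in \mathbb{N}$ a binary symbol $\m{S}_v$
and a unary symbol $\m{F}_v$. Ground terms are labeled as follows:
\begin{gather*}
\lab(\m{n}) = \bullet \qquad
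\lab(a\,b) = \lab(a)\,\lab(b) \qquad
\lab(\lambda a) = \lambda\,\lab(a) \\
\lab(a \sg{j} b) = \m{S}_{\rk(a \sg{j} b)}(\lab(a),\lab(b)) \qquad
\lab(\ph{k}{i}a) = \m{F}_{\rk(\ph{k}{i}a)}(\lab(a))
\end{gather*}
The TRS $\mathcal{L}$ consists of the rules
\begin{align*}
f_v(\lambda x,\bar{z}) &\to \lambda\,f_w(x,\bar{z}) \tag{L1} \\
f_v(x\,y,\bar{z}) &\to f_w(x,\bar{z})\,f_{w'}(y,\bar{z}) \tag{L2} \\
f_v(\m{S}_u(x,y),\bar{z}) &\to
\m{S}_{v'}(f_w(x,\bar{z}),f_{w'}(y,\bar{z})) \tag{L3} \\
f_v(\m{F}_u(x),\bar{z}) &\to \m{F}_{v'}(f_w(x,\bar{z})) \tag{L4} \\
f_v(x,\bar{z}) &\to x \tag{L5} \\
\m{S}_v(x,y) &\to \m{F}_v(y) \tag{L6}
\end{align*}
for all $f \in \{\m{S},\m{F}\}$ and all labels with $w, w' \leqslant v$
and $v' < v$. Here $\bar{z}$ is a single variable if $f = \m{S}$ and is
absent if $f = \m{F}$. The TRS $\Dec$ consists of the rules
$f_v(x,\bar{z}) \to f_{v'}(x,\bar{z})$ with $v' < v$.
\end{defi}

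\begin{exa}
In the environment $\bar{0}$, the terms $\m{1} \sg{1} \m{1}$ and
$\m{1} \sg{2} \m{1}$ have the profiles $(0,1,1,\dots)$ and
$(0,0,1,\dots)$. Hence the step
$(\m{1} \sg{1} \m{1}) \sg{1} \m{1} \step{7}
(\m{1} \sg{2} \m{1}) \sg{1} (\m{1} \sg{1} \m{1})$ turns into an instance
of (L3):
\[
\m{S}_1(\m{S}_0(\bullet,\bullet),\bullet) \to
\m{S}_0(\m{S}_0(\bullet,\bullet),\m{S}_0(\bullet,\bullet))
\]
In contrast, the boundary step
$\ph{0}{2}(\m{1} \sg{1} \m{1}) \to
(\ph{1}{2}\m{1}) \sg{1} (\ph{0}{2}\m{1})$ raises the profile from
$(0,0,1,\dots)$ to $(0,1,1,\dots)$. It exposes a substitution to operators
of reach $1$, which could not overtake it before.
Lemma~\ref{lem:derived}(2) exploits precisely this effect.
\end{exa}

The next lemma allows us to treat both kinds of operator families
together. For a map $T$ on profiles and $g \geqslant 0$ we define the map
$T_g$ by
\[
T_g(A)(h) = A(h) \text{ for $h < g$} \qquad\qquad
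T_g(A)(g+p) = T(L^g A)(p) \text{ for $p \geqslant 0$}
\]

\begin{lem}
\label{lem:family}
Let $O$ be an operator family. Put $\varepsilon = 1$ if it consists of
substitutions and $\varepsilon = 0$ otherwise. For every environment
$\tau$ there exist an environment $\tau'$ and a weakly monotone map $T$ on
profiles with the following properties.
\begin{enumerate}
\item $T(M)(p) \geqslant M(0)$ for all $M$ and $p$.
\item If $|\alpha| = g - \varepsilon$ and $A = \val{a}(\alpha\tau')$ then
$\val{O_g(a)}(\alpha\tau) = T_g(A)$. If in addition
$\alpha\tau = \bar{0}$ then $\rk(O_g(a)) = A(g)$.
\end{enumerate}
\end{lem}

\begin{proof}
If $O_g(a) = a \sg{g} c$, let $D = \val{c}(\tau)$, $\tau' = D(0)\,\tau$
and
\[
T(M)(p) = \max\{M(0)+1,\ M(p+1),\ D(p+1)\}
\]
If $O_g(a) = \ph{g}{m}a$, let $\tau'$ be $\tau$ without its first $m-1$
entries and let $T = \Phi_0^m$. Both properties are obtained by unfolding
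the definitions.
\end{proof}

We can now show that the values form a quasi-model and that $\mathcal{L}$
covers the labeled rules.

\begin{lem}
\label{lem:root}
If $\ell \to r$ is a ground instance of a rule of
$s_e^0 \cup \mathcal{E}$ then $\val{\ell} \geqslant \val{r}$ and
$\lab(\ell) \to \lab(r)$ is an instance of a rule of $\mathcal{L}$.
\end{lem}

\begin{proof}
We compare the profiles of $\ell$ and $r$ in an arbitrary environment
$\rho$. Statements about ranks refer to the case $\rho = \bar{0}$. For the
forms (I)--(IV) we write $\rho = \alpha\tau$ with
$|\alpha| = g - \varepsilon$ and take $\tau'$ and $T$ from
Lemma~\ref{lem:family}.
\begin{itemize}
\item \emph{Form (I).}
Let $A = \val{a}(0\alpha\tau')$. The two profiles are $T_g(LA)$ and
$L(T_{g+1}A)$, and they coincide. Both operators have rank $A(g+1)$, so we
obtain (L1).

\item \emph{Form (II).}
Let $A = \val{a}(\alpha\tau')$ and $B = \val{b}(\alpha\tau')$.
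Monotonicity gives $T_g(A \vee B) \geqslant T_gA \vee T_gB$. The rank of
$\ell$ is the maximum of the ranks $A(g)$ and $B(g)$ of $O_g(a)$ and
$O_g(b)$, so we obtain (L2).

\item \emph{Form (III).}
Since $j \leqslant g$, we can write $\alpha = \alpha_1\alpha_2$ with
$|\alpha_1| = j-1$. Let $B = \val{b}(\alpha_2\tau')$ and
$A = \val{a}(\alpha_1\,B(0)\,\alpha_2\tau')$. The profile of
$O_{g-j+1}(b)$ in $\alpha_2\tau$ is $T_{g-j+1}B$. Its value at $0$ is
$B(0)$ because $g-j+1 > 0$. Therefore
\[
\val{\ell}(\rho) = T_g(\Sigma_j(A,B)) \qquad\qquad
\val{r}(\rho) = \Sigma_j(T_{g+1}A,\ T_{g-j+1}B)
\]
At an argument $h < g$, the operation $\Sigma_j$ inspects its first
profile only below $g+1$ and its second profile only below $g-j+1$. So
both sides equal $\Sigma_j(A,B)(h)$. For the remaining arguments let
\[
M = L^g\,\Sigma_j(A,B) = (A(j)+1) \vee L^{g+1}A \vee L^{g-j+1}B
\]
From the monotonicity of $T$ and $T(M)(p) \geqslant M(0) \geqslant A(j)+1$
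we infer
\begin{align*}
\val{r}(\rho)(g+p) &= \max\{A(j)+1,\ T(L^{g+1}A)(p),\
T(L^{g-j+1}B)(p)\} \\
&\leqslant T(M)(p) = \val{\ell}(\rho)(g+p)
\end{align*}
The rank of $\ell$ is $v = \max\{A(j)+1,\ A(g+1),\ B(g-j+1)\}$. The rank
of $r$ is $(T_{g+1}A)(j) = A(j) < v$, and that of $O_{g-j+1}(b)$ is
$B(g-j+1) \leqslant v$. By Lemma~\ref{lem:mono}, the rank of $O_{g+1}(a)$
is $\val{a}(\alpha_1\,0\,\alpha_2\tau')(g+1) \leqslant A(g+1) \leqslant v$.
So we obtain (L3).

\item \emph{Form (IV).}
Since $k+i \leqslant g$, we can write $\alpha = \alpha_1\gamma\alpha_2$
with $|\alpha_1| = k$ and $|\gamma| = i-1$. With
$A = \val{a}(\alpha_1\alpha_2\tau')$ we have
\[
\val{\ell}(\rho) = T_g(\Phi_k^iA) \qquad\qquad
\val{r}(\rho) = \Phi_k^i(T_{g-i+1}A)
\]
Note that $k < g-i+1$. At $h < g$, the operation $\Phi_k^i$ inspects its
profile only below $g-i+1$, so the two sides agree. With
$M = L^g\,\Phi_k^iA = (A(k)+1) \vee L^{g-i+1}A$ we get
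\[
\val{r}(\rho)(g+p) = \max\{A(k)+1,\ T(L^{g-i+1}A)(p)\}
\leqslant T(M)(p) = \val{\ell}(\rho)(g+p)
\]
The ranks of $\ell$, $r$ and $O_{g-i+1}(a)$ are
$\max\{A(k)+1,\ A(g-i+1)\}$, $A(k)$ and $A(g-i+1)$. So we obtain (L4).

\item \emph{Rule 3 with $n \neq j$, and rule 6.}
The index $\m{n}$ in $\ell$ evaluates to a constant profile $A$. It is the
entry of $\rho$ selected by the index $r$, so $A = \val{r}(\rho)$. For
constant $A$ we have $\Sigma_j(A,B) \geqslant A$ and
$\Phi_k^i(A) \geqslant A$. The labeled step is an instance of (L5).

\item \emph{Rule 3 with $n = j$.}
Let $\rho = \alpha\tau$ with $|\alpha| = j-1$ and let $B = \val{b}(\tau)$.
The two profiles are $\Sigma_j(B(0),B)$ and $\Phi_0^j(B)$, and they
coincide. Both $\ell$ and $r$ have rank $B(0)$, so we obtain (L6).

\item \emph{Rule 8.}
Write $\rho = \alpha\gamma\tau$ with $|\alpha| = k$ and $|\gamma| = i-2$.
As $k < j < k+i$, the entry inserted by $\sigma^j$ is deleted by
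$\ph{k}{i}$ together with $\gamma$. So $a$ has the profile
$A = \val{a}(\alpha\tau)$ on both sides. Let $P = \Phi_k^iA$. For $h < j$
we have $\val{\ell}(\rho)(h) = P(h) = (\Phi_k^{i-1}A)(h)$. For
$h \geqslant j$ we have $h > k$ and thus
$\val{\ell}(\rho)(h) \geqslant P(h+1) = (\Phi_k^{i-1}A)(h)$. The rank of
$\ph{k}{i}a$ does not depend on $i$, so we obtain (L5).

\item \emph{Rule 12.}
Write $\rho = \alpha\gamma\tau$ with $|\alpha| = l$ and
$|\gamma| = i+j-2$. As $l \leqslant k < l+j$, both sides delete exactly
$\gamma$. Let $A = \val{a}(\alpha\tau)$ and $P = \Phi_l^jA$. For
$h < l+i+j-1$ we have
\[
\val{\ell}(\rho)(h) \geqslant P(\min\{h,k\}) = A(\min\{h,l\}) =
\val{r}(\rho)(h)
\]
Otherwise $h \geqslant k+i$ and $h-i+1 \geqslant l+j$, and hence
\[
\val{\ell}(\rho)(h) \geqslant P(h-i+1) =
\max\{A(l)+1,\ A(h-i-j+2)\} = \val{r}(\rho)(h)
\]
As in the previous case we obtain (L5).

\item \emph{Rules of $\mathcal{E}$.}
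The environment is unchanged and $\Phi_k^1(A) \geqslant A$ for every $A$.
Again we obtain (L5). \qedhere
\end{itemize}
\end{proof}

\begin{lem}
\label{lem:mpo}
The TRS $\mathcal{L} \cup \Dec$ is terminating.
\end{lem}

\begin{proof}
We use MPO with the precedence
\[
\cdots > \m{S}_{v+1} > \m{F}_{v+1} > \m{S}_v > \m{F}_v > \cdots >
\m{S}_0 > \m{F}_0
\]
and the unlabeled symbols below $\m{F}_0$. If $x$ is a proper subterm of
$t$ and $w \leqslant v$ then $f_v(t,\bar{z}) \succ f_w(x,\bar{z})$, by the
multiset comparison if $w = v$ and by the precedence otherwise. In
(L1)--(L4) the root of the right-hand side is smaller than $f_v$, so these
rules are oriented. Rule (L5) projects to an argument. In (L6) and $\Dec$
a smaller symbol is applied to arguments of the left-hand side.

No rule increases the largest label in a term. Hence every rewrite
sequence stays within a finite signature, and Dershowitz's theorem
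applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zero}]
Consider a step $C[\ell] \to C[r]$ between ground terms. The label of a
symbol depends only on the subterm rooted at that symbol. So the only
labels in $C$ that can change are those above the hole, and by Lemmata
\ref{lem:mono} and~\ref{lem:root} they do not increase. Using
Lemma~\ref{lem:root} once more, we obtain
\[
\lab(C[\ell]) \to_{\mathcal{L}} \cdot \to_{\Dec}^* \lab(C[r])
\]
An infinite sequence would therefore contradict Lemma~\ref{lem:mpo}.
\end{proof}

\section{Terminating Subsystems}
\label{sec:sub}

Theorem~\ref{thm:zero} shows that rule 10 is needed for non-termination.
The same is true of rule 7.

\begin{thm}
\label{thm:seven}
The TRS $s_e$ without rule 7 is terminating.
\end{thm}

\begin{proof}
Define a positive weight on ground terms by
\begin{gather*}
W(\m{n}) = 1 \qquad W(\lambda a) = W(a)+1 \qquad
W(a\,b) = W(a)+W(b)+1 \\
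W(\ph{k}{i}a) = W(a) \qquad W(a \sg{j} b) = W(a) \cdot (W(b)+1)
\end{gather*}
Steps with rules 1, 2, 3 and 8 decrease the weight. Steps with the set
$\mathcal{R}$ of rules 4--6 and 9--12 preserve it. So it suffices to show
that no ground term $t$ admits an infinite $\mathcal{R}$-sequence. We use
induction on $W(t)$.

Write $t = o_1(\cdots o_m(u)\cdots)$, where every $o_p$ has the form
$\ph{k}{i}(\cdot)$ or $(\cdot) \sg{j} b$, and $u$ is an index, an
abstraction or an application. We call $o_1,\dots,o_m$ the \emph{spine} of
$t$. The terms $b$ and the arguments of $u$ are the \emph{side terms}.
Their weights are smaller than $W(t)$. A step either takes place in a side
term and leaves the symbols of the spine unchanged, or it is a \emph{spine
step} at one of the $o_p$.

Suppose $t$ admits an infinite sequence. Spine steps with rules 4, 5, 6
and 12 shorten the spine, and the others preserve its length. So from some
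point on the length $m$ is constant. Put $x_p = 2k$ if $o_p$ has the
symbol $\ph{k}{i}$ and $x_p = 2j-1$ if it has the symbol $\sigma^j$. Every
further spine step changes one pair $(x_p,x_{p+1})$ as follows:
\begin{align*}
(2j-1,\ 2k) &\step{9} (2k,\ 2(j-i+1)-1) &&\text{with $k+i \leqslant j$} \\
(2k,\ 2j-1) &\step{10} (2j-1,\ 2k+2) &&\text{with $j \leqslant k+1$} \\
(2k,\ 2l) &\step{11} (2l,\ 2(k+1-j)) &&\text{with $l+j \leqslant k$}
\end{align*}
In each case $x_{p+1}$ increases. Hence $(x_m,\dots,x_1)$ increases
lexicographically.

Let $N$ bound the entries at the moment when the length has become
constant. From then on all odd entries are at most $N$, and
$x_p \leqslant N+2p$ for all $p$. Indeed, a new odd entry is at most an
old odd entry, a new even entry at position $p$ is smaller than the old
$x_p$, and a new even entry at position $p+1$ is at most the old $x_p+2$.

It follows that there are only finitely many spine steps. After the last
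one, some side term is rewritten infinitely often. This contradicts the
induction hypothesis.
\end{proof}

This settles termination for every selection of interaction rules.

\begin{cor}
\label{cor:schemes}
The extension of $s$ with a subset of the rules 7--12 is terminating if
and only if the subset does not contain both rule 7 and rule 10.
\end{cor}

\begin{proof}
If both are present, Theorem~\ref{thm:inf} applies. If rule 10 is missing
we use Theorem~\ref{thm:zero}, and if rule 7 is missing we use
Theorem~\ref{thm:seven}.
\end{proof}

Next we turn to the individual boundary rules. Those with $i = 1$ are
harmless.

\begin{thm}
\label{thm:one}
The TRS $s_e^1$ is terminating.
\end{thm}

\begin{proof}
Let $\hat{t}$ be the result of erasing all symbols $\ph{k}{1}$ from $t$.
Consider a step $t \to u$ with a rule $\ell \to r$ of $s_e^1$.
\begin{itemize}
\item If $\ell$ contains no symbol $\ph{k}{1}$ then the rule belongs to
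$s_e^0$ and $\hat{\ell} = \ell \to r \to_{\mathcal{E}}^* \hat{r}$. Hence
$\hat{t} \to^+ \hat{u}$ in $s_e^0 \cup \mathcal{E}$.
\item Otherwise the rule stems from scheme 4, 5, 6, 9 or 10 with $i = 1$,
or from scheme 11 or 12 with $i = 1$ or $j = 1$. (Scheme 8 requires
$i \geqslant 2$.) In all these cases $\hat{\ell} = \hat{r}$; in scheme 12
note that $j = 1$ forces $k = l$. Hence $\hat{t} = \hat{u}$.
\end{itemize}
By Theorem~\ref{thm:zero}, an infinite sequence would eventually consist
of steps of the second kind. None of them uses rule 7, which contradicts
Theorem~\ref{thm:seven}.
\end{proof}

Each of the remaining boundary rules is enough to cause non-termination.
The construction is a variation of the one in Section~\ref{sec:inf}, and
we defer it to the appendix.

\begin{thm}
\label{thm:max}
For all $k \geqslant 0$ and $i \geqslant 2$, the TRS
$s_e^0 \cup \{\m{B}_k^i\}$ is not terminating.
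\end{thm}

\begin{cor}
A TRS $\mathcal{R}$ with $s_e^0 \subseteq \mathcal{R} \subseteq s_e$ is
terminating if and only if $\mathcal{R} \subseteq s_e^1$. In particular,
$s_e^1$ is a maximal terminating subsystem of $s_e$. \qed
\end{cor}

\section{Related Work}
\label{sec:rel}

Kamareddine and R\'ios proved termination of $s$ in \cite{KR95} and weak
normalization of $s_e$ in \cite{KR97}. Termination was also known for some
interaction rules taken in isolation, notably for rule 7 by an argument of
Zantema that is reported in \cite{KR97}. Corollary~\ref{cor:schemes}
covers all combinations in the presence of $s$. The two-sorted calculus
$\lambda\omega_e$ of \cite{KR00} contains an isomorphic copy of
$\lambda s_e$, so Theorem~\ref{thm:inf} also answers the corresponding
question for its substitution calculus $\omega_e$.

The closest negative results concern preservation of strong normalization.
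Melli\`es~\cite{M95} found a simply typed term with an infinite reduction
in the $\lambda\sigma$-calculus of \cite{ACCL91}, and Guillaume~\cite{G00}
did the same for $\lambda s_e$. The idea of letting a useless substitution
travel into a copy of its own argument comes from these papers. Their
reductions keep creating substitutions with the $\beta$-rule, so they say
nothing about termination of the substitution rules. For $\lambda\sigma$
these rules do terminate~\cite{HL86,ACCL91}. What is new in
Section~\ref{sec:inf} is that $a \circ b$ can take the place of an
uncontracted redex: operators distribute over it, and it is fired by
rule~3 instead of $\beta$. Calculi that combine confluence on terms with
metavariables with terminating substitution rules include the one of David
and Guillaume~\cite{DG01} and the suspension calculus~\cite{GN07}. By
Corollary~\ref{cor:confluence}, no such calculus lies between $s$ and
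$s_e$.

Semantic labeling with quasi-models is due to Zantema~\cite{Z95}, who also
applied labeling to the substitution rules of $\lambda\sigma$. Bloo and
Geuvers~\cite{BG99} combine labeling with a path order to prove
preservation of strong normalization, and Hamana~\cite{H07} develops
labeling for terms with binders. The design of Section~\ref{sec:lab}
follows Hirokawa and Middeldorp~\cite{HM25}. Our precedence
$\m{F}_{v+1} > \m{S}_v > \m{F}_v$ is the counterpart of their precedence
$\m{B}_{v+1} > \m{A}_v > \m{B}_v$. We need neither their sorts nor their
AC symbols, and natural numbers suffice as labels. The new ingredient is
the algebra of profiles.

\section{Conclusion}
\label{sec:con}

The substitution calculus $s_e$ is not terminating, not even on reducts of
simply typed $\lambda$-terms. The responsible rules are the instances of
$\varphi$-$\sigma$-transition with $j = k+1$ and $i \geqslant 2$. Removing
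all of them gives a terminating system, and keeping any one of them does
not. Results on $\lambda s_e$ that rest on weak normalization of $s_e$ are
unaffected, but an implementation that computes $s_e$-normal forms cannot
choose its redexes freely.

Several questions remain. We do not know whether $s_e^1 \cup \{\beta\}$
preserves strong normalization. Our proof gives no useful bound on the
length of rewrite sequences in $s_e^1$. It would also be interesting to
know whether one can decide if a given term is terminating in $s_e$.

\appendix

\section{Proof of Theorem~\ref{thm:max}}

Fix $k \geqslant 0$ and $i \geqslant 2$, and put $j = k+1$ and $d = i-1$.
All steps below are taken in $s_e^0 \cup \{\m{B}_k^i\}$. We write
$\lambda^k$ for $k$ nested abstractions. For a list
$\bar{c} = c_1,\dots,c_d$ of terms and $p \geqslant 1$ let
\[
x\langle\bar{c}\rangle_p = (\cdots(x \sg{p} c_1)\cdots) \sg{p} c_d
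\]
Rule 1 gives
\begin{equation}
\label{eq:lambda}
(\lambda^k x)\langle\bar{c}\rangle_1 \to^*
\lambda^k(x\langle\bar{c}\rangle_j)
\end{equation}
One step with $\m{B}_k^i$ followed by $d$ steps with rule 7 gives
\begin{equation}
\label{eq:enter}
(\ph{k}{i}(x \sg{j} y))\langle\bar{c}\rangle_j \to^+
\bigl((\ph{j}{i}x)\langle\bar{c}\rangle_{j+1}\bigr) \sg{j}
\bigl((\ph{0}{i}y)\langle\bar{c}\rangle_1\bigr)
\end{equation}

Call a term \emph{deep} if it rewrites in zero or more steps to a term of
the form $\lambda^k x$. If $x$ is deep then so are all terms $x \sg{p} y$
and $\ph{l}{m}x$, by rules 1 and 4. Let $Q$ be the set of terms
$(\ph{k}{i}x)\langle\bar{f}\rangle_j$ in which $f_d$ is deep. It is
non-empty because $\lambda^k\m{1}$ is deep.

\begin{lem}
\label{lem:Q}
Let $q = (\ph{k}{i}x)\langle\bar{f}\rangle_j \in Q$.
\begin{enumerate}
\item For every term $c$ we have
$q \sg{j} c \to^* (\ph{k}{i}(x \sg{j} c))\langle\bar{f}'\rangle_j \in Q$
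for some list $\bar{f}'$ with $f'_d = f_d \sg{1} c$.
\item The term $\ph{j}{i}q$ rewrites to a term in $Q$.
\end{enumerate}
\end{lem}

\begin{proof}
For the first statement we apply rule 7 $d$ times. The first application
turns $f_d$ into $f_d \sg{1} c$, which is deep. The last one produces the
subterm $(\ph{k}{i}x) \sg{j+d} c$. Since $j+d = k+i$, rule 9 rewrites it
to $\ph{k}{i}(x \sg{j} c)$.

For the second statement we apply rule 10 $d$ times. The subscripts of
$\varphi$ in these redexes are $j,\dots,j+d-1$, so no boundary rule is
needed. The term $f_d$ becomes $\ph{1}{i}f_d$, which is deep. The last
application produces the subterm $\ph{k+i}{i}(\ph{k}{i}x)$, which rule 11
rewrites to $\ph{k}{i}(\ph{j}{i}x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
Choose $q_0 \in Q$ and let $b = \lambda^k(q_0 \sg{j} \m{1})$. Let $P$ be
the least set that contains $b$, and that contains $x \sg{1} y$ whenever
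$x$ is deep and $y \in P$. Let $G$ be the set of terms
$(\ph{0}{i}y)\langle\bar{c}\rangle_1$ with $y \in P$ and $c_d \in P$. As
$G$ is non-empty, it suffices to show that every
$t = (\ph{0}{i}y)\langle\bar{c}\rangle_1 \in G$ rewrites in at least one
step to a term with a subterm in $G$. There are two cases.
\begin{itemize}
\item Suppose $y = x \sg{1} y'$ with $x \to^* \lambda^k x'$ and
$y' \in P$. Rules 1 and 4 yield
$\ph{0}{i}y \to^* \lambda^k\ph{k}{i}(x' \sg{j} y')$. By \eqref{eq:lambda}
and \eqref{eq:enter}, $t$ rewrites in at least one step to a term that
contains $(\ph{0}{i}y')\langle\bar{c}\rangle_1 \in G$.
\item Suppose $y = b$. Rule 4, the rule $\m{B}_k^i$, and both parts of
Lemma~\ref{lem:Q} yield
\[
\ph{0}{i}b \to^* \lambda^k\ph{k}{i}(q_0 \sg{j} \m{1})
\to \lambda^k((\ph{j}{i}q_0) \sg{j} (\ph{0}{i}\m{1}))
\to^* \lambda^k q
\]
for some $q \in Q$. Using \eqref{eq:lambda} and then $d$ applications of
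Lemma~\ref{lem:Q}(1), we obtain
\[
t \to^+ \lambda^k(q\langle\bar{c}\rangle_j) \to^*
\lambda^k\bigl((\ph{k}{i}(x \sg{j} c_d))\langle\bar{f}\rangle_j\bigr)
\]
for some $x$ and $\bar{f}$ such that $f_d = x' \sg{1} c_d$ with $x'$ deep.
From $c_d \in P$ we infer $f_d \in P$. By \eqref{eq:enter}, the last term
rewrites to a term that contains
$(\ph{0}{i}c_d)\langle\bar{f}\rangle_1 \in G$. \qedhere
\end{itemize}
\end{proof}

\end{document}
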